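\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Classification and regularity of planar Griffith minimizers\\ with connected cracks through a comparison inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

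\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Labourie, Lemenant and Nahon on planar Griffith minimizers with a connected crack: the classification of global minimizers, and the partition of the crack into regular points, triple junctions and cracktips. The main tool is an elementary inequality, which says that the crack minimizes length among connected sets up to the elastic energy of an annulus. With it, the classification needs no regularity theory, and the regularity needs no $\eps$-regularity theorem. The sliding mode is excluded by an explicit competitor.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix Lam\'e parameters with $\mu>0$ and $\lambda+\mu>0$, and set $\A\xi=\lambda\operatorname{tr}(\xi)I_2+2\mu\xi$ and $W(\xi)=\A\xi:\xi$. The Griffith energy of a displacement $u$ with crack $K$, in an open set $V\subset\R^2$, is
\[
\G(u,K|V)=\int_{V\setminus K}W(e(u))+\Ha(K\cap V),\qquad e(u)=\tfrac12(Du+Du^T).
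\]

In the scalar case of the Mumford--Shah functional, minimizers with a connected singular set were described by Bonnet \cite{B}. For the Griffith energy, Babadjian--Iurlano--Lemenant \cite{BIL} proved that a connected crack is regular almost everywhere, and Friedrich--Labourie--Stinson \cite{FLS} removed the connectedness assumption. The full analogue of Bonnet's theorem was recently obtained by Labourie--Lemenant--Nahon \cite{LLN}. Our purpose is to give a simpler proof of their result, in the same generality.

\begin{definition}[Minimizers]
A pair $(u,K)$ is \emph{admissible} in an open set $\Omega\subset\R^2$ if $K$ is relatively closed in $\Omega$, $u\in H^1_\loc(\Omega\setminus K,\R^2)$, the energy is locally finite, and $K$ has positive length in every disc centered on $K$. An admissible pair $(v,L)$ is a \emph{topological competitor} in a disc $U\Subset\Omega$ if it agrees with $(u,K)$ outside $U$, and any two points of $\Omega\setminus(K\cup U)$ separated by $K$ are separated by $L$. We call $(u,K)$ a \emph{topological minimizer} if $\G(u,K|U)\le\G(v,L|U)$ for all such $U$ and $(v,L)$, and a \emph{global minimizer} if moreover $\Omega=\R^2$.
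\end{definition}

A rigid motion is an affine map with antisymmetric gradient. There are three model pairs.
\begin{itemize}
\item[i)] (Line) $K=\R\times\{0\}$, and $u$ is a rigid motion in each half-plane.
\item[ii)] (Triple junction) $K=Y:=\{re^{2\pi ij/3}:r\ge0,\ j=0,1,2\}$, and $u$ is a rigid motion in each sector.
\item[iii)] (Cracktip) $K=\R_-:=(-\infty,0]\times\{0\}$ and, up to a rigid motion, for $|\theta|<\pi$,
\begin{equation}\label{eq:tip}
u(re^{i\theta})=\pm\sqrt{\frac{r}{16\pi\mu(\lambda+\mu)(\lambda+2\mu)}}
\begin{pmatrix}(\lambda+5\mu)\cos\frac\theta2-(\lambda+\mu)\cos\frac{3\theta}2\\[2pt]
(3\lambda+7\mu)\sin\frac\theta2-(\lambda+\mu)\sin\frac{3\theta}2\end{pmatrix}.
\end{equation}
\end{itemize}

\subsection{Main results}

\begin{theorem}[\cite{LLN}]\label{main1}
A global minimizer whose crack is nonempty and connected is, after a translation and a rotation, a line, a triple junction or a cracktip.
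\end{theorem}

\begin{theorem}[\cite{LLN}]\label{main2}
Let $(u,K)$ be a topological minimizer in $\Omega$ with $K$ connected. Then $K=\mathcal R\sqcup\mathcal Y\sqcup\mathcal C$, where $\mathcal R$ is a locally finite union of $C^1$ curves and $\mathcal Y,\mathcal C$ are discrete and relatively closed in $\Omega$. If $z\in\mathcal Y$ (resp.\ $z\in\mathcal C$), then:
\begin{itemize}
\item[(i)] every blow-up at $z$ is a rotation of a triple junction (resp.\ of a cracktip);
\item[(ii)] for some $r>0$ we have $K\cap B_{z,r}\setminus\{z\}\subset\mathcal R$, and there is a homeomorphism $B_{z,r}\to B_r$ which maps $\partial B_{z,\rho}$ onto $\partial B_\rho$ for all $\rho<r$, and $K\cap B_{z,r}$ onto $Y\cap B_r$ (resp.\ $\R_-\cap B_r$).
\end{itemize}
\end{theorem}

The proof in \cite{LLN} starts from a monotonicity formula for the Airy function. It then establishes an $\eps$-regularity theorem, by way of the John property of \cite{LLL}, a chord-arc property, a separation lemma and the flatness estimate of \cite{BIL}. This gives Theorem~\ref{main2}. For Theorem~\ref{main1}, the crack is now known to be a graph, loops are ruled out by another result of \cite{LLL}, and so there is a tip. The monotone quantity has the same value at this tip and at infinity, which forces homogeneity.

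We keep the monotone quantity of \cite{LLN} and this last argument. Everything in between is replaced by one inequality (Proposition~\ref{prop:comp}): changing $K$ inside $B_{z,r}$ while preserving connectedness saves a length of at most
\[
C\int_{B_{z,2r}\setminus B_{z,r}}W(e(u)).
\]
It holds whatever the shape of $K$, and follows from the Hahn--Banach theorem. Applied at a point of the crack which is geodesically farthest from a given subset, it produces a tip, with no need to distinguish loops from free ends. Theorem~\ref{main1} follows at once. The same argument shows that $K$ is locally a finite tree, and comparison with chords shows that its edges are $C^1$. Duality for connected cracks goes back to Chambolle \cite{C}, see also \cite{BCL}, and related comparisons of length are used for the optimal compliance problem in \cite{CLLS}.

Two other steps are simplified. We derive the monotonicity formula in an averaged form, from a single weighted test function in the manner of \cite{MM}. It then involves only first derivatives, and its continuity and positivity need no separate proof. Next, the sliding mode is excluded in \cite{LLN}, following \cite{CFM}, by the second order expansion of the stress intensity factors at a kink \cite{AL}. We compute one explicit second variation instead. (Second variations play a different role in the scalar work \cite{De}.)

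Apart from textbook facts, we quote two results, both also used in \cite{LLN}: the compactness of minimizers and the list of minimal sets in the plane. No statement of \cite{LLN} is assumed.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the quoted results and constructs the Airy function. Section~\ref{sec:mono} contains the monotonicity formula, and Section~\ref{sec:hom} identifies the blow-ups and blow-downs. Section~\ref{sec:comp} proves the comparison inequality and two consequences. The main results are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and compactness}

We write $B_{x,r}$ for the open disc of center $x$ and radius $r$, and $B_r=B_{0,r}$. We identify $\R^2$ with $\C$, a dot denoting the Euclidean scalar product. The cofactor map $\Co$ is an isometric involution of the symmetric $2\times2$ matrices. Constants $C,c>0$ depend only on $\lambda,\mu$ unless we say otherwise.

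Throughout, $(u,K)$ is a topological minimizer in $\Omega$ with $K$ nonempty and connected. We set
\[
\sigma=\A e(u),\qquad \omega(x,r)=\frac1r\int_{B_{x,r}}W(e(u)).
\]
If $B=B_{x,r}\Subset\Omega$, the competitor $(u1_{\Omega\setminus B},(K\setminus B)\cup\partial B)$ gives $\omega(x,r)\le2\pi$.

The rescalings of $(u,K)$ at $z\in K$ are $u_{z,r}=r^{-1/2}u(z+r\,\cdot)$ and $K_{z,r}=(K-z)/r$. Pairs $(u_n,K_n)$ \emph{converge} to $(v,L)$ if $K_n\to L$ in local Hausdorff distance and, in each component of $\R^2\setminus L$, $u_n-a_n\to v$ in $L^2_\loc$ for some rigid motions $a_n$. Limits of rescalings as $r\to0$ and $r\to\infty$ are called \emph{blow-ups} and \emph{blow-downs}.

\begin{proposition}[{\cite[Lemma 3.3 and Theorem 2.7]{LL}}]\label{prop:compact}
Let $r_n\to0$, or let $\Omega=\R^2$ and $r_n\to\infty$. Then $(u_n,K_n)=(u_{z,r_n},K_{z,r_n})$ has a convergent subsequence. Along any such subsequence, the limit $(v,L)$ is a global minimizer and, for every disc $B$ with $\Ha(L\cap\partial B)=0$,
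\[
\int_BW(e(u_n))\to\int_BW(e(v)),\qquad \Ha(K_n\cap B)\to\Ha(L\cap B).
\]
\end{proposition}

In particular $K$ is unbounded when $\Omega=\R^2$. Otherwise a blow-down would have the crack $\{0\}$, which is not admissible.

A global minimizer with zero strain minimizes length among topological competitors, hence under compactly supported deformations \cite[Section 2]{LL}. The classification of such sets is classical.

\begin{proposition}[{\cite[Section 10]{D}, see also \cite{DLF}}]\label{prop:minimal}
If $(v,L)$ is a global minimizer with $e(v)=0$ and $L\neq\emptyset$, then $L$ is a line or an isometric image of $Y$.
\end{proposition}

\subsection{Connected cracks and compatible strains}

A \emph{continuum} is a nonempty compact connected set. A continuum of finite length is a Lipschitz image of an interval \cite{AO}. Hence any two of its points are joined by a shortest arc, and its geodesic distance induces the Euclidean topology.

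\begin{definition}
A disc $D$ centered on $K$ is \emph{good}, with continuum $\Gamma\subset K$, if $K\cap\ov D\subset\Gamma\not\subset\ov D$ and $\Gamma\cup\ov D$ is contained in a disc $U\Subset\Omega$.
\end{definition}

Subdiscs of $D$ centered on $K$ are then good with the same continuum, and their boundary circles meet $\Gamma$. To find good discs, recall the coarea inequality
\begin{equation}\label{eq:coarea}
\int_0^R\#(K\cap\partial B_{z,r})\,dr\le\Ha(K\cap B_{z,R}).
\end{equation}
Let $B\Subset\Omega$ be a disc with $K\cap\partial B$ finite and nonempty. As $K$ is connected, each component $\Gamma$ of $K\cap\ov B$ meets $\partial B$, so there are finitely many of them. Thus all small discs centered at a point of $\Gamma\cap B$ are good with continuum $\Gamma$. By \eqref{eq:coarea}, every point of $K$ is the center of a good disc. It follows by connectedness that every compact subset of $K$ lies in a continuum contained in $K$. So when $\Omega=\R^2$, every disc centered on $K$ is good.

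A symmetric matrix field $\xi\in L^2_\loc(V)$ is \emph{compatible} in $V$ if $\int\xi:\Co D^2\zeta=0$ for all $\zeta\in C_c^\infty(V)$. Every strain $e(w)$ with $w\in H^1_\loc(V)$ is compatible. By Saint-Venant's theorem, the converse holds if the components of $V$ are simply connected. The next lemma lets us prescribe a strain in a disc, at the price of moving the outer pieces rigidly.

\begin{lemma}\label{lem:glue}
Let $\Gamma$ be a continuum, let $B\Subset B'$ be discs with $\Gamma\not\subset B'$, and let $U$ be a disc containing $\Gamma\cup B'$. Let $\xi$ be compatible in $B'\setminus\Gamma$, and equal to $e(f)$ in $B'\setminus(\ov B\cup\Gamma)$. Then there are $w\in H^1_\loc(B'\setminus\Gamma)$ with $e(w)=\xi$, and a locally rigid field $a$ in $\R^2\setminus(\ov B\cup\Gamma)$ vanishing in a neighbourhood of $\R^2\setminus U$, such that $w=f+a$ in $B'\setminus(\ov B\cup\Gamma)$.
\end{lemma}

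\begin{proof}
In the Riemann sphere $\hat\C$, put $V_1=B'\setminus\Gamma$ and $V_2=\hat\C\setminus(\ov B\cup\Gamma)$. The sets $V_1$ and $V_1\cup V_2=\hat\C\setminus\Gamma$ have connected complements, so their components are simply connected. Hence $\xi=e(w_0)$ in $V_1$, and $w_0-f$ can be viewed as a locally constant map from $V_1\cap V_2$ to the space of rigid motions. Since $V_1\cup V_2$ has trivial first cohomology, the Mayer--Vietoris sequence gives $w_0-f=a_1+a_2$ with $a_j$ locally constant in $V_j$. We may assume $a_2(\infty)=0$. Take $w=w_0-a_1$ and $a=a_2$.
\end{proof}

\subsection{The Airy function}

If a smooth function $\zeta$ vanishes near some point of $\partial B_{x,\rho}$, then Poincar\'e's inequality on this circle, applied to $\zeta$ and to $\nabla\zeta$, gives
\begin{equation}\label{eq:poincare}
\int_{\partial B_{x,\rho}}\big(\rho^{-4}\zeta^2+\rho^{-2}|\nabla\zeta|^2\big)\le C\int_{\partial B_{x,\rho}}|D^2\zeta|^2.
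\end{equation}
The following construction is a variant of those in \cite{C,BCL}.

\begin{lemma}\label{lem:airy}
In a good disc $D$ there is a function $\phi$ with $D^2\phi=\Co\sigma$ which is an $H^2(D)$ limit of smooth functions vanishing near $K\cap D$. It satisfies
\begin{align}
\int\Delta\phi\,\Delta(\eta\phi)&=0&&\text{for }\eta\in C_c^\infty(D),\label{eq:test}\\
\int_{B_{x,r}}\big(r^{-4}\phi^2+r^{-2}|\nabla\phi|^2+|D^2\phi|^2\big)&\le Cr\,\omega(x,r)&&\text{for }x\in K,\ B_{x,r}\subset D.\label{eq:bound}
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be the closure in $L^2(D)$ of $\{\Co D^2\zeta:\zeta\in C_c^\infty(\R^2\setminus\Gamma)\}$. If a symmetric field $\xi$ is orthogonal to $X$, then $\xi1_D$ is compatible in $\R^2\setminus\Gamma$. Lemma~\ref{lem:glue}, with $B=D$ and $f=0$, gives a field $w$ in $\R^2\setminus\Gamma$ with $e(w)=\xi1_D$ and $w=0$ outside $U$. Comparing with $(u+tw,K)$ yields $\int_D\sigma:\xi=0$. Hence $\sigma\in X$, say $\Co D^2\zeta_n\to\sigma$.

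By \eqref{eq:poincare}, $\zeta_n$ converges in $H^2(D)$ to a function $\phi$ satisfying \eqref{eq:bound}. The Lam\'e equation shows that $\Delta\phi=\operatorname{tr}\sigma$ is harmonic in $D\setminus K$. So $\int\Delta\phi\,\Delta(\eta\zeta_n)=0$, and \eqref{eq:test} follows.
\end{proof}

By \eqref{eq:bound}, the function $\phi$ is unique and agrees with the Airy function of any subdisc centered on $K$. When $\Omega=\R^2$, it is therefore defined in the whole plane.

\section{The monotonicity formula}\label{sec:mono}

A point $\theta_0$ is a \emph{double zero} of $g\in H^2(\Sp)$ if $g(\theta_0)=g'(\theta_0)=0$. Set
\[
Q(g)=\int_{\Sp}\Big((g'')^2-\frac52(g')^2+\frac9{16}g^2\Big).
\]
The inequality in (i) below is from \cite{KKLO}, and its equality case is from \cite{LLN}.

\begin{lemma}\label{lem:angle}
(i) If $g$ has a double zero at $\pi$, then $Q(g)\ge0$. Equality holds only if, for some $A=k_1+ik_2\in\C$,
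\[
g(\theta)=g_A(\theta):=\cos^2\tfrac\theta2\,\big(\tfrac43k_1\cos\tfrac\theta2+4k_2\sin\tfrac\theta2\big),\qquad|\theta|<\pi .
\]
If $A\ne0$, then $g_A$ has no other double zero.

(ii) If $g$ has two double zeros at distance at least $\frac14$, then $Q(g)\ge c\|g\|_{H^2}^2$.
\end{lemma}

\begin{proof}
(i) The extension of $g|_{(-\pi,\pi)}$ by $g(\theta+2\pi)=-g(\theta)$ is in $H^2_\loc(\R)$. Writing it as $\sum_{n\in\Z+1/2}c_ne^{in\theta}$, we get $Q(g)=2\pi\sum(n^2-\frac14)(n^2-\frac94)|c_n|^2\ge0$. In case of equality $g$ is a cubic form in $(\cos\frac\theta2,\sin\frac\theta2)$, and the double zero makes it divisible by $\cos^2\frac\theta2$. The remaining linear factor has only simple zeros.

(ii) Otherwise there are such functions with $\|g_n\|_{H^2}=1$ and $Q(g_n)\to0$, converging weakly in $H^2$ and strongly in $C^1$. The limit has two double zeros and $Q\le0$, so it vanishes by (i). Then $\int(g_n'')^2=Q(g_n)+o(1)\to0$, a contradiction.
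\end{proof}

Let $B_{z,R}$ be a good disc. For $t<\log R$ put $\psi(t,\theta)=e^{-3t/2}\phi(z+e^{t+i\theta})$ and
\begin{gather*}
a(t)=\int_{\Sp}\psi^2,\qquad b(t)=\int_{\Sp}\psi_t^2,\qquad c(t)=\int_{\Sp}\psi_\theta^2,\\
q(t)=\int_{\Sp}\Big(\psi_{tt}^2+2\psi_{t\theta}^2+\frac12\psi_t^2\Big)+Q(\psi(t,\cdot)).
\end{gather*}
Along a subsequence, the approximations of $\phi$ converge in $H^2$ on almost every circle centered at $z$. So for almost every $t$, each point of $K\cap\partial B_{z,e^t}$ gives a double zero of $\psi(t,\cdot)$, and Lemma~\ref{lem:angle} shows that $q\ge0$.

Fix $\varrho\in C_c^\infty(-1,0)$, nonnegative and of integral $1$. We define a distribution $m$ and its average by
\[
m=\tfrac34a+3b+c+\big(\tfrac14a+2b+c\big)'-a''-\tfrac12a''',\qquad \M(z,e^s)=\langle m,\varrho(\cdot-s)\rangle .
\]
Thus $\M(z,e^s)$ is a continuous quadratic form of $\psi\in H^1((s-1,s)\times\Sp)$. By \eqref{eq:bound},
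\begin{equation}\label{eq:Mbound}
|\M(z,r)|\le C\omega(z,r)\le C.
\end{equation}

\begin{proposition}\label{prop:mono}
We have $m'=q$. Hence $\M(z,\cdot)$ is nondecreasing and, for $s_1+1<s_2\le\log R$,
\begin{equation}\label{eq:mono}
\int_{s_1}^{s_2-1}q\le\M(z,e^{s_2})-\M(z,e^{s_1}).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\phi$ is any smooth function. With $r=e^t$ we have $\Delta^2\phi=r^{-5/2}P\psi$, where
\begin{align*}
P&=\big((\partial_t+\tfrac32)^2+\partial_\theta^2\big)\big((\partial_t-\tfrac12)^2+\partial_\theta^2\big)\\
&=\partial_t^4+2\partial_t^3-\tfrac12\partial_t^2-\tfrac32\partial_t+\tfrac9{16}+\big(2\partial_t^2+2\partial_t+\tfrac52\big)\partial_\theta^2+\partial_\theta^4 .
\end{align*}
The Leibniz rule and integration by parts in $\theta$ give, with all integrals over $\Sp$,
\begin{align*}
\textstyle\int\psi\psi_{tttt}&=\textstyle\int\psi_{tt}^2+\frac12a''''-2b'',&
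\textstyle\int\psi\psi_{ttt}&=\tfrac12a'''-\tfrac32b',&
\textstyle\int\psi\psi_{tt}&=\tfrac12a''-b,\\
\textstyle\int\psi\psi_{tt\theta\theta}&=\textstyle\int\psi_{t\theta}^2-\frac12c'',&
\textstyle\int\psi\psi_{t\theta\theta}&=-\tfrac12c',&
\textstyle\int\psi\psi_t&=\tfrac12a'.
\end{align*}
Summing, $\int\psi P\psi=q-m'$. So for $\eta\in C_c^\infty(-\infty,\log R)$,
\[
\int\Delta\phi\,\Delta\big(r^{-1}\eta(\log r)\phi\big)=\langle q-m',\eta\rangle .
\]
By density this holds for all $\phi\in H^2$. For the Airy function the left side vanishes by \eqref{eq:test}. Finally, \eqref{eq:mono} follows by integrating $\frac d{ds}\M(z,e^s)=\int\varrho(t-s)q(t)\,dt$.
\end{proof}

\section{Study of homogeneous minimizers}\label{sec:hom}

\subsection{Only the opening mode can be minimal}

Put $E=4\mu(\lambda+\mu)/(\lambda+2\mu)$. For $A=k_1+ik_2$, let $\phi_A=r^{3/2}g_A(\theta)$ in $\R^2\setminus\R_-$, and
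\[
f=r^{1/2}Ae^{i\theta/2},\qquad F=\nabla\phi_A=r^{1/2}\Big(Ae^{i\theta/2}+\big(A-\tfrac12\bar A\big)e^{-i\theta/2}+\tfrac12\bar Ae^{3i\theta/2}\Big).
\]
The function $f$ is holomorphic, $\Delta\phi_A=4\operatorname{Re}f'$, and $F=0$ for $\theta=\pm\pi$. Hence the Kolosov--Muskhelishvili field
\[
v_A=\frac4E\,f-\frac1{2\mu}\,F
\]
has stress $\Co D^2\phi_A$. For $A=\pm\sqrt{E/4\pi}$ it is the field \eqref{eq:tip}.

\begin{proposition}\label{prop:opening}
If $(v_A,\R_-)$ is a global minimizer, then $A=\pm\sqrt{E/4\pi}$.
\end{proposition}

\begin{proof}
In this proof $v=v_A$ and $\sigma=\A e(v)$. The half-line separates no points, so the topological constraint is void.

\emph{First variation.} This is the classical computation of the $J$-integral \cite{BR}. Let $p\in\R^2$, and let $\eta(r)$ be a cut-off equal to $1$ near $0$. Transport the pair by $\mathrm{Id}+\eps\eta p$. The length has derivative $p_1$ at $\eps=0$. By homogeneity, the elastic energy has derivative $J\int_0^\infty\eta'=-J$, where
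\[
J=\int_{\partial B_1}\big(W(e(v))\,p\cdot e_r-2\sigma e_r\cdot\partial_pv\big).
\]
On $\partial B_1$ we have $\partial_rv=v/2$, $\sigma e_r=-iF_\theta$ and $\sigma e_\theta=iF/2$. Insert these and integrate by parts, using $F=0$ at $\theta=\pm\pi$. Since $iF\cdot F=iF_\theta\cdot F_\theta=0$, we get
\begin{align*}
J&=\int_{-\pi}^\pi\Big(\tfrac12(p\cdot e_r)(iF\cdot v)_\theta+2(p\cdot e_\theta)\,iF_\theta\cdot v_\theta\Big)
=\frac4E\int_{-\pi}^\pi(p\cdot e_\theta)\Big(2iF_\theta\cdot f_\theta-\tfrac12iF\cdot f\Big)\\
&=\frac4E\int_{-\pi}^\pi(p\cdot e_\theta)\big(2k_1k_2\cos\theta-|A|^2\sin\theta\big)=\frac{4\pi}E\big(|A|^2p_1+2k_1k_2p_2\big).
\end{align*}
Minimality gives $J=p_1$ for all $p$. Hence $|A|^2=E/4\pi$ and $k_1k_2=0$.

\emph{Second variation.} It remains to exclude $A=ik$ with $k^2=E/4\pi$. The formula for $v$ makes sense for all real $\theta$, and changes sign when $\theta$ increases by $2\pi$. So $W(e(v))$ is single valued, and moving the branch cut of $v$ costs no elastic energy.

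Let $t=\log r$ and $\chi(t)=\chi_0(t/T)$, where $\chi_0\in C_c^\infty(\R)$ and $\int\chi_0^2=1$. Then $\int\chi^2=T$ and $\int(|\chi\chi'|+(\chi')^2)=O(1)$ as $T\to\infty$. Let $L_\eps$ be the curve $\theta=\pi+\eps r^{-1/2}\chi(t)$. We regard its complement as the region $|\theta-\eps r^{-1/2}\chi(t)|<\pi$. Below, $o(\eps)$ and $o(\eps^2)$ refer to $\eps\to0$ with $T$ fixed. The curve $L_\eps$ is longer than $\R_-$ by
\[
\frac{\eps^2}2\int\Big(\chi'-\frac\chi2\Big)^2dt+o(\eps^2)=\eps^2\Big(\frac T8+O(1)\Big)+o(\eps^2).
\]

We relax $v$ with a truncation of Flamant's point force solution. Let $\nu=\lambda/(\lambda+2\mu)$, let $V(\theta)$ be a primitive on $\R$ of $\sin\theta\,e_r-\nu\cos\theta\,e_\theta$, and set
\[
w=\chi(t)V(\theta)-e_1\int_t^\infty\chi .
\]
This field is constant for small $r$ and zero for large $r$, and
\[
e(w)=\frac{\chi\cos\theta}r\,(e_r\otimes e_r-\nu\,e_\theta\otimes e_\theta)+O\Big(\frac{|\chi'|}r\Big),\qquad \int_{\R^2\setminus\R_-}W(e(w))=\pi ET+O(1).
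\]
By minimality $\int_{\R^2\setminus\R_-}\sigma:e(w)=0$. At $\theta=\pm\pi$ we have $\sigma=\pm2kr^{-1/2}e_r\otimes e_r$. Therefore
\[
\int_{\R^2\setminus L_\eps}\sigma:e(w)=\eps\int_0^\infty r^{1/2}\chi\,\big[\sigma:e(w)\big]_{\theta=-\pi}^{\theta=\pi}\,dr+o(\eps)=\eps\big(-4kT+O(1)\big)+o(\eps).
\]
For fixed $\beta\in\R$, the competitor $(v+\eps\beta w,L_\eps)$ thus changes the energy by
\[
\eps^2\Big(\big(\tfrac18-8k\beta+\pi E\beta^2\big)T+O(1)\Big)+o(\eps^2).
\]
For $\beta=4k/(\pi E)$ the coefficient of $T$ is $\frac18-\frac4{\pi^2}<0$. Taking $T$ large and then $\eps$ small contradicts minimality.
\end{proof}

\subsection{Blow-ups and blow-downs}

\begin{proposition}\label{prop:limits}
Let $z\in K$, and let $(v,L)$ be a limit of $(u_{z,r_n},K_{z,r_n})$. Assume that $r_n\to0$; or that $\Omega=\R^2$ and $r_n\to\infty$; or that $\Omega=\R^2$, $\M(z,\cdot)$ is constant and $r_n=1$. Then one of the following holds:
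\begin{itemize}
\item[(a)] $\M(z,r_n)\to0$, $e(v)=0$, and $L$ is a line or an isometric image of $Y$;
\item[(b)] $\M(z,r_n)\to E/3$, and $(v,L)$ is a rotation of a cracktip.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\phi_n=r_n^{-3/2}\phi(z+r_n\cdot)$, with associated functions $\psi_n$ and $q_n$. By \eqref{eq:bound}, a subsequence converges weakly in $H^2_\loc(\R^2)$ and strongly in $H^1_\loc(\R^2)$ to a function $\phi_\infty$ with $D^2\phi_\infty=\Co\A e(v)$ and
\begin{equation}\label{eq:limitbound}
\int_{B_{y,\rho}}\big(\rho^{-4}\phi_\infty^2+\rho^{-2}|\nabla\phi_\infty|^2\big)\le C\rho\qquad\text{for all }y\in L,\ \rho>0.
\end{equation}
Since $\M(z,\cdot)$ is monotone and bounded, \eqref{eq:mono} gives $q_n\to0$ in $L^1_\loc(\R)$. Thus $\partial_t\psi_n\to0$, and $\phi_\infty=r^{3/2}g(\theta)$ with $g\in H^2(\Sp)$. Weak lower semicontinuity gives $Q(g)\le0$, and the $H^1$ convergence gives
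\[
\M(z,r_n)\to\int_{\Sp}\big(\tfrac34g^2+(g')^2\big).
\]

If $g=0$, we are in case (a) by Proposition~\ref{prop:minimal}. Suppose $g\ne0$. The function $\phi_\infty$ is $C^1$, so it vanishes on $L$ with its gradient by \eqref{eq:limitbound}. Each point of $L\setminus\{0\}$ therefore gives a double zero of $g$. Moreover $L$ meets every circle centered at $0$, because $K_{z,r_n}$ does for $n$ large. By Lemma~\ref{lem:angle}(i), after a rotation, $g=g_A$ and $L=\R_-$. Then $v-v_A$ is a rigid motion, and $A=\pm\sqrt{E/4\pi}$ by Proposition~\ref{prop:opening}. For this $A$ the integral above equals $E/3$.
\end{proof}

In particular $\M(z,0^+)\in\{0,E/3\}$, and so $\M\ge0$. We call $z$ a \emph{tip} if $\M(z,0^+)=E/3$. By \eqref{eq:Mbound} and the convergence of energies in Proposition~\ref{prop:compact},
\begin{equation}\label{eq:nontip}
z\text{ is not a tip}\iff\lim_{r\to0}\omega(z,r)=0 .
\end{equation}

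\section{Comparison with connected cracks}\label{sec:comp}

\subsection{The comparison inequality}

\begin{proposition}\label{prop:comp}
Let $B_{z,3r}$ be a good disc with continuum $\Gamma$, and let $\Gamma'$ be a continuum which coincides with $\Gamma$ outside $\ov{B_{z,r}}$. Then
\[
\int_{B_{z,r}}W(e(u))+\Ha(\Gamma)\le\Ha(\Gamma')+C\int_{B_{z,2r}\setminus B_{z,r}}W(e(u)).
\]
\end{proposition}

\begin{proof}
Assume $z=0$ and $\Ha(\Gamma')<\infty$, and put $N=B_{2r}\setminus\ov{B_r}$. Take $\eta\in C_c^\infty(B_{2r})$ equal to $1$ near $\ov{B_r}$, with $|D^j\eta|\le Cr^{-j}$ for $j\le2$. For $\zeta\in C_c^\infty(B_{3r}\setminus\Gamma')$ set
\[
\ell(\zeta)=\int_Ne(u):\Co D^2\big((1-\eta)\zeta\big).
\]
The set $\Gamma'$ meets $\partial B_\rho$ for all $\rho\in(r,2r)$. So \eqref{eq:poincare} gives $|\ell(\zeta)|\le C\|e(u)\|_{L^2(N)}\|D^2\zeta\|_{L^2(N)}$. By the Hahn--Banach theorem there is a symmetric field $\xi\in L^2(N)$ such that
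\[
\ell(\zeta)=\int_N\xi:\Co D^2\zeta\quad\text{for all such }\zeta,\qquad\|\xi\|_{L^2(N)}\le C\|e(u)\|_{L^2(N)}.
\]
Extend $\xi$ by $0$ in $B_r$ and by $e(u)$ outside $B_{2r}$. Since $(1-\eta)\zeta\in C_c^\infty(B_{3r}\setminus K)$,
\[
\int\xi:\Co D^2\zeta=\int e(u):\Co D^2\big((1-\eta)\zeta\big)=0 .
\]
So $\xi$ is compatible in $B_{3r}\setminus\Gamma'$.

Apply Lemma~\ref{lem:glue} to $\Gamma'$ and the discs $B_{2r}\Subset B_{3r}$, with $f=u$. Let $K'=(K\setminus\ov{B_r})\cup\Gamma'$, and define $u'$ on $\Omega\setminus K'$ by $u'=w$ in $B_{3r}$ and $u'=u+a$ outside $\ov{B_{2r}}$. The pair $(u',K')$ is admissible, agrees with $(u,K)$ outside $U$, and has strain $\xi$.

To check the topological constraint, let $O$ be a component of $\Omega\setminus K$. Repeat the last step with $e_11_O$ in place of $u$ and $0$ in place of $\xi$. We obtain a locally rigid field on $\Omega\setminus K'$ which equals $e_11_O$ near each point outside $U$. Hence, outside $U$, the set $K'$ separates the points of $O$ from the other points of $\Omega\setminus K$. The inequality is now $\G(u,K|U)\le\G(u',K'|U)$.
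\end{proof}

\subsection{Existence of tips}

\begin{lemma}\label{lem:prune}
Let $B\Subset\Omega$ be a disc with $K\cap\partial B$ finite and nonempty, and let $\Gamma$ be a component of $K\cap\ov B$. If $S\subsetneq\Gamma$ is a continuum containing $\Gamma\cap\partial B$, then $\Gamma\setminus S$ contains a tip.
\end{lemma}

\begin{proof}
Let $d$ be the geodesic distance of $\Gamma$. Choose $z\in\Gamma$ maximizing $d(\cdot,S)$, and let $\ell=d(z,S)>0$. Then $z\in B$, so small discs centered at $z$ are good with continuum $\Gamma$. For $r<\ell$ small, put $G_r=\{y\in\Gamma:d(y,z)<r\}$, and let $\Gamma'$ be the component of $\Gamma\setminus G_r$ containing $S$.

Suppose $d(y,z)\ge2r$. A shortest arc from $y$ to $S$ avoids $G_r$, since a point $y'\in G_r$ on it would give
\[
d(y,S)=d(y,y')+d(y',S)>r+(\ell-r)=\ell .
\]
So $y\in\Gamma'$. This shows that $G_r\subset\Gamma\setminus\Gamma'\subset B_{z,2r}$. As $\Ha(G_r)\ge r$, Proposition~\ref{prop:comp} gives $r\le Cr\,\omega(z,4r)$. By \eqref{eq:nontip}, $z$ is a tip.
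\end{proof}

\subsection{Decay of small energies}

The next lemma is needed only for Theorem~\ref{main2}. As in \cite{LLN}, the decay comes from the strict form of the angular inequality.

\begin{lemma}\label{lem:decay}
There are $\eps_0>0$ and $\alpha\in(0,1)$ such that, if $B_{x,R}$ is good and $\omega(x,R)\le\eps_0$, then $\omega(x,r)\le C(r/R)^{2\alpha}$ for all $r\le R$.
\end{lemma}

\begin{proof}
It suffices to find $\tau\in(0,\frac16)$ and $\eps_0$ for which the hypothesis implies $\omega(x,r)\le\frac12\omega(x,R)$ for some $r\in[\tau R,R/6]$. Iteration then gives the result with $\tau^{2\alpha}=\frac12$. Assume $x=0$ and $R=1$.

Let $r\in[\tau,\frac13]$, and suppose that $K\cap\partial B_r$ lies in a closed circular arc of length $r/2$. Replacing $\Gamma\cap B_r$, whose length is at least $r$, by this arc gives a continuum. Proposition~\ref{prop:comp} then yields $\tau/2\le C\eps_0$, which is false if $\eps_0$ is small in terms of $\tau$. So $K\cap\partial B_r$ contains two points at angular distance at least $\frac14$. By Lemma~\ref{lem:angle}(ii),
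\[
q(\log r)\ge c\int_{\partial B_r}W(e(u))\qquad\text{for almost every }r\in[\tau,\tfrac13].
\]
Proposition~\ref{prop:comp} with $\Gamma'=\Gamma$ gives $\omega(0,r)\le C\int_{B_{2r}\setminus B_r}|y|^{-1}W(e(u))\,dy$. Using \eqref{eq:mono}, $\M\ge0$ and \eqref{eq:Mbound}, we obtain
\[
\int_\tau^{1/6}\omega(0,r)\,\frac{dr}r\le C\int_{B_{1/3}\setminus B_\tau}\frac{W(e(u))}{|y|}\,dy\le C\int_{-\infty}^{-1}q\le C\,\omega(0,1),
\]
with $C$ independent of $\tau$. Choose $\tau$ such that $\log\frac1{6\tau}\ge2C$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Proposition~\ref{prop:limits} with $r_n=1$, it suffices to find $z\in K$ such that $\M(z,\cdot)$ is constant. If $\M(z,\infty)=0$ for some $z\in K$, this point will do, because $\M(z,\cdot)$ is nonnegative and nondecreasing.

Otherwise $\M(z,\infty)=E/3$ for all $z\in K$, and all blow-downs are rotations of cracktips. Fix $x\in K$. By Proposition~\ref{prop:compact}, $\Ha(K\cap B_{x,R})/R\to1$ as $R\to\infty$. By \eqref{eq:coarea}, some circle $\partial B_{x,R}$ meets $K$ in exactly one point $p$. Lemma~\ref{lem:prune}, applied to the component of $x$ in $K\cap\ov{B_{x,R}}$ with $S=\{p\}$, gives a tip $z$. Then $\M(z,0^+)=E/3=\M(z,\infty)$, so $\M(z,\cdot)$ is constant.
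\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Fix $z\in K$. We describe $K$ near $z$.

\emph{Step 1: no point near $z$, except possibly $z$, is a tip.} If $z$ is not a tip, \eqref{eq:nontip} gives a good disc $B_{z,2R}$ with $\omega(z,2R)\le\eps_0/2$. Then $\omega(x,R)\le\eps_0$ for $x\in K\cap B_{z,R}$, and we set $R(x)=R$.

If $z$ is a tip, we set $R(x)=\delta|x-z|$, where $\delta\in(0,\frac14)$ is so small that the cracktip \eqref{eq:tip} has elastic energy less than $\eps_0\delta$ in $B_{-1,2\delta}$. This is possible because its strain is bounded near $-1$. Then $\omega(x,R(x))\le\eps_0$ for all $x\in K\setminus\{z\}$ close to $z$. Indeed, if this failed along $x_n\to z$, a blow-up with $r_n=|x_n-z|$ would contradict the convergence of energies in Proposition~\ref{prop:compact}.

In both cases, Lemma~\ref{lem:decay} gives, for $x\in K$ close to $z$,
\begin{equation}\label{eq:decay}
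\omega(x,r)\le C\big(r/R(x)\big)^{2\alpha}\qquad\text{for }0<r\le R(x).
\end{equation}
The claim follows from \eqref{eq:nontip}.

\emph{Step 2: $K$ is locally a finite tree.} Choose a small disc $B$ centered at $z$ such that $K\cap\partial B$ is finite and nonempty, and $\ov B\setminus\{z\}$ contains no tip. Let $\Gamma$ be the component of $z$ in $K\cap\ov B$. Starting from $\{z\}$, join each point of $\Gamma\cap\partial B$ in turn to the set already built, by an arc of $\Gamma$ stopped at its first contact with that set. This gives a finite tree $S$, and $S=\Gamma$ by Lemma~\ref{lem:prune}.

So near $z$ the set $K$ consists of $N\ge1$ simple arcs $\gamma_1,\dots,\gamma_N$, which start at $z$ and are otherwise disjoint. We parametrize them by arclength on a small interval $[0,\ell]$.

\emph{Step 3: comparison with chords.} Let $\gamma$ be one of these arcs, and let $I=[s,s+h]\subset[0,\ell]$. Replacing $\gamma(I)$ by its chord changes $\Gamma$ only in $\ov{B_{\gamma(s),h}}$ and keeps it connected. Let $e$ be the unit direction of the chord. Proposition~\ref{prop:comp} and \eqref{eq:decay} give
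\begin{equation}\label{eq:campanato}
\frac1h\int_I|\gamma'-e|^2=\frac2h\big(h-|\gamma(s+h)-\gamma(s)|\big)\le C\Big(\frac h{R(\gamma(s))}\Big)^{2\alpha}.
\end{equation}
(If $2h>R(\gamma(s))$, the bound is trivial.)

\emph{Step 4: $z$ is not a tip.} Here $R(x)$ is constant, so each $\gamma_j$ is $C^{1,\alpha}$ on $[0,\ell]$ by \eqref{eq:campanato} and Campanato's criterion. Every blow-up at $z$ therefore has the crack $L=\bigcup_j\R_+\gamma_j'(0)$, and $\Ha(K\cap B_{z,r})/r\to N$. By the convergence of lengths, the directions $\gamma_j'(0)$ are distinct. By Proposition~\ref{prop:limits}(a), either $N=2$ and $K$ is a $C^1$ curve near $z$, or $N=3$ and every blow-up is a rotation of a triple junction. In both cases $|\gamma_j-z|$ is strictly increasing near $0$.

\emph{Step 5: $z$ is a tip.} Every blow-up is a rotation of a cracktip. Since $\Ha(K\cap B_{z,r})\ge Nr$ for small $r$, the convergence of lengths gives $N=1$. For $s>0$ small let $\rho=|\gamma(s)-z|\le s$, and consider the unit speed curves
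\[
t\in[-\tfrac12,\tfrac12]\longmapsto\rho^{-1}\big(\gamma(s+\rho t)-z\big)\in K_{z,\rho}.
\]
We have $R(\gamma(s+\rho t))\ge\delta\rho/2$, so these curves are bounded in $C^{1,\alpha}$ by \eqref{eq:campanato}. As $s\to0$, each of their $C^1$ limits lies in a half-line starting at the origin. Hence $\big|\frac d{ds}|\gamma(s)-z|\big|\to1$. This derivative is continuous for $s>0$, so $|\gamma-z|$ is again strictly increasing near $0$.

\emph{Conclusion.} Let $\mathcal C$, $\mathcal R$ and $\mathcal Y$ be the sets of points with $N=1$, $2$ and $3$ respectively. All points of $K\setminus\{z\}$ near $z$ have $N=2$. So $\mathcal Y$ and $\mathcal C$ are discrete and relatively closed, and $\mathcal R$ is locally a union of at most three $C^1$ curves. Assertion (i) was proved in Steps 4 and 5.

For small $\rho$, the circle $\partial B_{z,\rho}$ meets $K$ in exactly $N$ points, which depend continuously on $\rho$. Send them, in cyclic order, to the points of $Y\cap\partial B_\rho$ if $N=3$, or to $-\rho$ if $N=1$. Interpolate affinely in the angle, and send $z$ to $0$. This is the homeomorphism required in (ii).
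\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AO} G.~Alberti and M.~Ottolini. On the structure of continua with finite length and Go\l\k{a}b's semicontinuity theorem. \emph{Nonlinear Anal.} 153 (2017), 35--55.

\bibitem{AL} M.~Amestoy and J.-B.~Leblond. Crack paths in plane situations II. Detailed form of the expansion of the stress intensity factors. \emph{Int. J. Solids Struct.} 29 (1992), 465--501.

\bibitem{BCL} J.-F.~Babadjian, A.~Chambolle and A.~Lemenant. Energy release rate for non-smooth cracks in planar elasticity. \emph{J. \'Ec. polytech. Math.} 2 (2015), 117--152.

\bibitem{BIL} J.-F.~Babadjian, F.~Iurlano and A.~Lemenant. Partial regularity for the crack set minimizing the two-dimensional Griffith energy. \emph{J. Eur. Math. Soc.} 24 (2022), 2443--2492.

\bibitem{B} A.~Bonnet. On the regularity of edges in image segmentation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 485--528.

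\bibitem{BR} B.~Budiansky and J.~R.~Rice. Conservation laws and energy-release rates. \emph{J. Appl. Mech.} 40 (1973), 201--203.

\bibitem{C} A.~Chambolle. A density result in two-dimensional linearized elasticity, and applications. \emph{Arch. Ration. Mech. Anal.} 167 (2003), 211--233.

\bibitem{CFM} A.~Chambolle, G.~A.~Francfort and J.-J.~Marigo. When and how do cracks propagate? \emph{J. Mech. Phys. Solids} 57 (2009), 1614--1622.

\bibitem{CLLS} A.~Chambolle, J.~Lamboley, A.~Lemenant and E.~Stepanov. Regularity for the optimal compliance problem with length penalization. \emph{SIAM J. Math. Anal.} 49 (2017), 1166--1224.

\bibitem{D} G.~David. H\"older regularity of two-dimensional almost-minimal sets in $\R^n$. \emph{Ann. Fac. Sci. Toulouse Math.} 18 (2009), 65--246.

\bibitem{De} F.~Deangelis. Solution of the Mumford--Shah conjecture. arXiv:2609.26732.

\bibitem{DLF} C.~De~Lellis and M.~Focardi. \emph{The Regularity Theory for the Mumford--Shah Functional on the Plane}. EMS Press, 2025.

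\bibitem{FLS} M.~Friedrich, C.~Labourie and K.~Stinson. An epsilon-regularity result for Griffith almost-minimizers in the plane. arXiv:2310.07670.

\bibitem{KKLO} V.~A.~Kondrat'ev, J.~Kop\'a\v{c}ek, D.~M.~Lekveishvili and O.~A.~Oleinik. Sharp estimates in H\"older spaces and the exact Saint-Venant principle for solutions of the biharmonic equation. \emph{Trudy Mat. Inst. Steklov.} 166 (1984), 91--106.

\bibitem{LLL} C.~Labourie, L.~Lamberti and A.~Lemenant. Good access to the crack and integrability of the full gradient for Griffith almost-minimizers in the plane. arXiv:2607.19229.

\bibitem{LL} C.~Labourie and A.~Lemenant. Uniform concentration property for Griffith almost-minimizers. arXiv:2312.03614.

\bibitem{LLN} C.~Labourie, A.~Lemenant and M.~Nahon. Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula. arXiv:2611.09562.

\bibitem{MM} S.~Mayboroda and V.~Maz'ya. Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation. \emph{Invent. Math.} 175 (2009), 287--334.

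\end{thebibliography}

\end{document}
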